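\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\chr}{char}

\begin{document}

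\title[Midpoints of orders and hermitian spaces]
{Midpoints of orders and the local-global principle for hermitian spaces over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a complete discretely valued field whose residue field $k$ has characteristic different from $2$. Let $h$ be a hermitian form over a central simple $F$-algebra $A$ with involution, of period at most $2$. Guhan proved a local-global principle for projective homogeneous varieties under the (special) unitary group of $h$, assuming either $\ind(A)\le 4$ or a period-index condition on $k$. We give a short proof which needs neither assumption. Its main step constructs a Galois stable Azumaya order by repeatedly taking the midpoint of two orders.
\end{abstract}

\maketitle

Let $K$ be a complete discretely valued field with valuation ring $T$ and residue field $k$, and let $F_0$ be a function field in one variable over $K$. A discrete valuation $\nu$ of $F_0$ is \emph{divisorial} if it comes from a codimension one point of a model of $F_0$ over $T$. Write $F_{0\nu}$ for the completion. An $F_0$-variety satisfies the \emph{local-global principle} if it has an $F_0$-point as soon as it has an $F_{0\nu}$-point for each divisorial $\nu$.

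Colliot-Th\'el\`ene, Parimala and Suresh established this principle for smooth quadrics of positive dimension when $\chr(k)\ne2$ (\cite[Theorem 3.1]{CTPS}). Reddy and Suresh treated generalized Severi--Brauer varieties of degree prime to $\chr(k)$, in the presence of roots of unity (\cite{RS}). Classical groups over $p$-adic curves are treated in \cite{Wu} and \cite{PS}.

Now let $\chr(k)\neq 2$, and consider projective homogeneous varieties attached to a hermitian form over an algebra $A$ of period at most $2$. Wu proved the principle when $\ind(A)\le2$ (\cite{Wu}). Guhan (\cite[Theorem 0.1]{Gu}) proved it under either of the following hypotheses:
\begin{itemize}
\item[i)] $\ind(A)\le4$;
\item[ii)] the classes in ${}_2\Br(\ell)$ have index at most $2$ for all finite extensions $\ell/k$.
\end{itemize}
That proof lists the division algebras which occur at the closed points of a model, writes down a maximal order in each, and follows these orders through blowups.

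Later Gille and Parimala (\cite{GP}), using the theory of loop torsors (\cite{Gi}), proved the principle for the flag varieties of any reductive group, provided that $\chr(k)$ does not divide the order of the automorphism group of the absolute root system. For a classical group of semisimple rank $r$ this excludes every prime up to $r$, so their theorem does not contain Guhan's.

We prove the following (\ref{main}), which contains Guhan's theorem (\ref{guhan}).

\begin{theorem}
Suppose that $\chr(k)\ne2$. Let $F/F_0$ be a field extension of degree at most $2$. Let $A$ be a central simple $F$-algebra whose period is a power of $2$, let $\sigma$ be an involution on $A$ with $F^\sigma=F_0$, and let $h$ be a nondegenerate hermitian form over $(A,\sigma)$. Put $G=SU(A,\sigma,h)$ if $F=F_0$ and $G=U(A,\sigma,h)$ otherwise. Then every projective homogeneous variety $X$ under $G$ over $F_0$ satisfies the local-global principle.
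\end{theorem}

As in the earlier proofs, the patching theorem of Harbater, Hartmann and Krashen reduces the problem to the fraction field of a two dimensional complete regular local ring. There we adjoin roots of $2$-power order of the two parameters, and find an Azumaya order stable under both the Galois group and the involution. This rests on two observations. The midpoint of two Azumaya orders is again one, and a $2$-group acting on a set with midpoints has a fixed point. The order gives $X$ equivariant good reduction, and Hensel's lemma finishes the proof. No classification of division algebras, structure theory of hermitian forms or theory of loop torsors is needed, and the three types of involution are handled together.

Several of the ideas have earlier sources. Our midpoint is the usual one in the space of norms of Goldman and Iwahori (\cite{GI}), and (\ref{stable-dvr}) is an elementary substitute for the fixed point theorem of Bruhat and Tits (\cite{BrT}). Passing to equivariant Azumaya algebras on a ramified cover is familiar from the theory of orders on surfaces (\cite{RVdB}, \cite{BBG}). Lemma \ref{hensel} combines the Lang--Nishimura argument (cf.\ \cite{BV}) with the smoothness of tame fixed loci (cf.\ \cite{Ed}), and is a variant of the fixed point method which Gille uses for loop torsors. For quadratic forms, the local statement (\ref{local}) follows from Springer's theorem (see \cite[\S2]{BGG}). What we add is the construction of the stable order, which works in every odd residue characteristic and for every index.

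The standard results that we use are stated in \S\ref{prel}. Midpoints are defined in \S\ref{midpoints}, and the stable order is constructed in \S\ref{orders}. The local statement is proved in \S\ref{local-section} and the theorem in \S\ref{main-section}.

\section{Preliminaries}\label{prel}

Let $R$ be a commutative ring with $2\in R^*$. An \emph{Azumaya algebra with involution} over $R$ is a pair $(\BB,\tau)$, where $\BB$ is an Azumaya algebra over its centre $Z$ and $\tau$ is an $R$-linear involution, of one of two kinds. For the \emph{first kind}, $Z=R$. For the \emph{second kind}, $Z=R[z]/(z^2-\lambda)$ with $\lambda\in R^*$ and $\tau(z)=-z$. We allow $Z\simeq R\times R$, so that the notion is stable under base change.

Let $G(\BB,\tau)$ be the $R$-group scheme of elements $g$ of $\BB$ with $\tau(g)g=1$, where for the first kind we also require $\Nrd(g)=1$. Locally for the \'etale topology it is a special orthogonal, symplectic or general linear group (cf.\ \cite[Chapter III, \S8]{Knus}). Hence it is a reductive group scheme, with connected fibres. Over a field it is a rational variety, by the Cayley transform $x\mapsto(1-x)(1+x)^{-1}$ from the space of skew elements.

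If $(V,h)$ is a hermitian space over $(A,\sigma)$, then the group $G$ of the introduction is $G(B,\tau)$, where $B=\End_A(V)$ and $\tau$ is the adjoint involution of $h$. The algebra $B$ is Brauer equivalent to $A$.

A \emph{projective homogeneous variety} under a connected reductive group $G$ over a field is, as in \cite{MPW}, a $G$-variety $X$ which over a separable closure becomes the quotient of $G$ by a parabolic subgroup. We use three facts about parabolic subgroups.
\begin{itemize}
\item[a)] For a reductive group scheme $\GG$ over a ring $S$, the functor of parabolic subgroups is represented by a smooth projective $S$-scheme $\Par(\GG)$ (\cite[XXVI, 3.3 and 3.5]{SGA3}).
\item[b)] Taking stabilizers identifies $X$ with a connected component of $\Par(G)$ (\cite[Proposition 1.3]{MPW}). This component is geometrically connected.
\item[c)] For every extension field $E$, the group $G(E)$ is transitive on $X(E)$ (\cite[XXVI, 5.2]{SGA3}).
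\end{itemize}

A \emph{model} of $F_0$ is a normal integral projective $T$-scheme $\XX$ with function field $F_0$. For a point $x$ of its closed fibre $\XX_k$, let $F_{0x}$ be the fraction field of the completed local ring $\hat\OO_x$. If $\eta$ is a generic point of $\XX_k$, then $F_{0\eta}$ is the completion of $F_0$ at a divisorial valuation. The patching theorem we need is \cite[Theorem 3.7]{HHK1} combined with \cite[Proposition 5.8]{HHK2}.

\begin{theorem}[Harbater--Hartmann--Krashen]\label{patching}
Let $\XX$ be a regular model of $F_0$. Let $G$ be a connected rational linear algebraic group over $F_0$, acting on a variety $X$ so that $G(E)$ is transitive on $X(E)$ for every field extension $E/F_0$. If $X(F_{0x})\ne\emptyset$ for all points $x\in\XX_k$, closed or generic, then $X(F_0)\ne\emptyset$.
\end{theorem}

We also need the fact that ramification kills ramification.

\begin{lemma}\label{unramified}
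Let $O\subset O'$ be an extension of discrete valuation rings with $2\in O^*$, with fraction fields $L\subset L'$ and with ramification index $m$ a power of $2$. If $B$ is a central simple $L$-algebra of period dividing $m$, then $B\otimes_LL'$ contains an $O'$-order which is an Azumaya algebra.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $O$. The residue map ${}_m\Br(L)\to H^1(\kappa,\mathbb Z/m)$ has kernel ${}_m\Br(O)$, and likewise for $O'$. The residue of $B\otimes L'$ is $m$ times the restriction of the residue of $B$ (see \cite[Chapter 10]{Sa} for these facts), so it vanishes. Thus $B\otimes L'\simeq\End_{C\otimes L'}(W)$ for an Azumaya $O'$-algebra $C$ and a finitely generated $C\otimes L'$-module $W$. Choose a $C$-stable $O'$-lattice $M\subset W$. The order $\End_C(M)$ is the commutant of an Azumaya subalgebra of $\End_{O'}(M)$, and is therefore Azumaya.
\end{proof}

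\section{Midpoints of Azumaya orders}\label{midpoints}

Let $O$ be a noetherian normal domain with fraction field $L$, and let $B$ be a finite product of central simple $L$-algebras. By an \emph{Azumaya $O$-order} in $B$ we mean a product of $O$-orders in the simple factors, each of which is an Azumaya $O$-algebra.

Suppose that $B$ is simple, with basis $e_1,\dots,e_N$. Let $d(e_1,\dots,e_N)\in L^*$ be the determinant of the isomorphism $B\otimes_LB^{\rm op}\to\End_L(B)$, computed in the basis $e_i\otimes e_j$ and the basis of matrix units. By the definition of an Azumaya algebra, an order with $O$-basis $e_1,\dots,e_N$ is Azumaya if and only if $d(e_1,\dots,e_N)\in O^*$. Replacing each $e_i$ by $c_ie_i$ multiplies the vectors of the first basis by the scalars $c_ic_j$, and those of the second by the scalars $c_i/c_j$. Hence
\begin{equation}\label{det}
d(c_1e_1,\dots,c_Ne_N)=(c_1\cdots c_N)^{2N}\,d(e_1,\dots,e_N).
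\end{equation}

\begin{lemma}\label{midpoint}
Let $O\subset O'$ be an extension of discrete valuation rings of ramification index $2$, with fraction fields $L\subset L'$. Let $\Lambda_1,\Lambda_2$ be Azumaya $O$-orders in $B$, and put $\Lambda_i'=\Lambda_i\otimes_OO'$. Then the \emph{midpoint}
\[
\Lambda_1*\Lambda_2=\sum_{c\in L'^*}\bigl(c\Lambda_1'\cap c^{-1}\Lambda_2'\bigr)
\]
is an Azumaya $O'$-order in $B\otimes_LL'$, and $\Lambda_1*\Lambda_2=\Lambda_2*\Lambda_1$.
\end{lemma}

\begin{proof}
The symmetry follows on replacing $c$ by $c^{-1}$. The construction is compatible with products, so we may assume that $B$ is simple. The summand for $c=1$ contains $1$, and the product of the summands for $c$ and $c'$ lies in the summand for $cc'$. So $\Lambda_1*\Lambda_2$ is an $O'$-subalgebra.

By the theory of elementary divisors, $\Lambda_1$ has a basis $(e_i)$ such that $\Lambda_2$ has a basis $(a_ie_i)$ with $a_i\in L^*$. Let $v$ be the normalized valuation of $L'$. Each $v(a_i)$ is even, so $\Lambda_2'$ has a basis $(c_i^2e_i)$ with $c_i\in L'^*$. An element $\sum x_ie_i$ lies in $c\Lambda_1'\cap c^{-1}\Lambda_2'$ if and only if
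\[
v(x_i)\ge\max\{v(c),\,2v(c_i)-v(c)\}\quad\text{for all }i.
\]
This maximum is at least $v(c_i)$, with equality for $c=c_i$. Therefore $\Lambda_1*\Lambda_2$ is the order with basis $(c_ie_i)$. By (\ref{det}),
\[
d(c_1e_1,\dots,c_Ne_N)^2=d(e_1,\dots,e_N)\,d(c_1^2e_1,\dots,c_N^2e_N).
\]
The right side is a unit, so this order is Azumaya.
\end{proof}

\section{Stable orders over two dimensional local rings}\label{orders}

The following notation is in force in this section and in (\ref{local}).

\begin{notation}\label{setup}
Let $R$ be a two dimensional complete regular local ring with maximal ideal $(\pi,\delta)$ and fraction field $E$, and suppose that $2\in R^*$. Let $(\BB,\tau)$ be an Azumaya algebra with involution over $R[1/\pi\delta]$, and put $B=\BB\otimes E$. Assume that the class of $B$ in the Brauer group of its centre is killed by a power $m$ of $2$. If $\tau$ is of the second kind, the element $\lambda$ defining the centre has the form $u\pi^a\delta^b$ with $u\in R^*$ and $a,b\in\mathbb Z$, because $R$ is factorial. If $\tau$ is of the first kind, put $u=1$.

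For $n=2,4,8,\dots$ choose $n$th roots $\pi_n$ of $\pi$ and $\delta_n$ of $\delta$ in a separable closure of $E$, with $\pi_{2n}^2=\pi_n$ and $\delta_{2n}^2=\delta_n$. With $\mu_n$ the group of $n$th roots of unity, put
\[
S_n=R[\sqrt u,\mu_n,\pi_n,\delta_n],\qquad L_n=\operatorname{Frac}(S_n),\qquad B_n=B\otimes_EL_n .
\]
\end{notation}

The domain $R'=R[\sqrt u,\mu_n]$ is obtained from $R$ by successively adjoining square roots of units. It is thus finite \'etale over $R$, and is a complete regular local ring with parameters $\pi,\delta$. The ring $R'[x,y]/(x^n-\pi,\,y^n-\delta)$ is local of dimension two with maximal ideal $(x,y)$. So it is regular, and in particular a domain. It maps onto the two dimensional ring $S_n$, hence isomorphically. Therefore $S_n$ is a complete regular local ring with parameters $\pi_n,\delta_n$. Let $O_n$ be its localization at $(\pi_n)$. The extension $O_n\subset O_{2n}$ has ramification index $2$.

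The extension $L_n/E$ is Galois and is a tower of quadratic extensions, so $\Gamma_n=\Gal(L_n/E)$ is a $2$-group. This group preserves $S_n$ and multiplies $\pi_n$ and $\delta_n$ by roots of unity. For the second kind, $\lambda$ is the square of a unit of $S_n[1/\pi\delta]$. So for either kind $B_n$ is a product of one or two central simple $L_n$-algebras of period dividing $m$, and $\BB\otimes S_n[1/\pi\delta]$ is an Azumaya order in it.

The finite $2$-group
\[
\Delta_n=\langle\tau\rangle\times\Gamma_n
\]
acts on $B_n=B\otimes_EL_n$, with $\tau$ acting on $B$ and $\Gamma_n$ on $L_n$. Its elements are ring automorphisms or anti-automorphisms preserving $L_n$ and $O_n$. Hence it permutes the Azumaya $O_n$-orders in $B_n$. The restriction map $\Delta_{2n}\to\Delta_n$, $\gamma\mapsto\bar\gamma$, is surjective. The formula defining the midpoint for $O_n\subset O_{2n}$ shows that
\begin{equation}\label{equivariant}
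\gamma(\Lambda_1*\Lambda_2)=(\bar\gamma\Lambda_1)*(\bar\gamma\Lambda_2)\qquad\text{for }\gamma\in\Delta_{2n}.
\end{equation}

\begin{prop}\label{stable-dvr}
For all large $n$, the algebra $B_n$ contains a $\Delta_n$-stable Azumaya $O_n$-order.
\end{prop}

\begin{proof}
Consider the pairs $(n,\Lambda)$ with $\Lambda$ an Azumaya $O_n$-order in $B_n$. Such pairs exist, by (\ref{unramified}) applied to $O_2\subset O_{2m}$ and the simple factors of $B_2$. Choose one for which the stabilizer $H$ of $\Lambda$ has the smallest possible index in $\Delta_n$.

Suppose that $H\ne\Delta_n$. A proper subgroup of a finite $2$-group has index $2$ in some subgroup, say $H'=H\cup gH$. The $H'$-orbit of $\Lambda$ is $\{\Lambda,g\Lambda\}$. By (\ref{midpoint}) and (\ref{equivariant}), $\Lambda*g\Lambda$ is an Azumaya $O_{2n}$-order which is stable under the inverse image of $H'$ in $\Delta_{2n}$. This inverse image has index $[\Delta_n:H]/2$, which contradicts the choice of $(n,\Lambda)$.

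So $\Lambda$ is $\Delta_n$-stable, and $\Lambda\otimes O_{n'}$ is $\Delta_{n'}$-stable for all $n'\ge n$.
\end{proof}

\begin{prop}\label{stable}
For all large $n$, the algebra $B_n$ contains a $\Delta_n$-stable Azumaya $S_n$-order.
\end{prop}

\begin{proof}
Take $n$ so large that the conclusion of (\ref{stable-dvr}) holds both for $\pi$ and, with the roles of the parameters exchanged, for $\delta$. Write $S=S_n$. For each height one prime $\pp$ of $S$ we define an Azumaya $S_\pp$-order $\Lambda(\pp)$ in $B_n$. If $\pp$ is $(\pi_n)$ or $(\delta_n)$, take a $\Delta_n$-stable one. Otherwise take $\BB\otimes S_\pp$. The group $\Delta_n$ permutes these orders, so the ring
\[
\Lambda=\bigcap_\pp\Lambda(\pp)
\]
is $\Delta_n$-stable. Like each $\Lambda(\pp)$, it is the product of its components in the simple factors of $B_n$.

Let $M\subset B_n$ be the $S$-lattice spanned by a finite set of module generators of $\BB$ over $R[1/\pi\delta]$. Then $\Lambda(\pp)=M_\pp$ for all but at most two $\pp$. Over a noetherian normal domain, a family of local lattices which agrees almost everywhere with a fixed lattice is the family of localizations of its intersection, and the intersection is a reflexive lattice (\cite[Chapter VII, \S4, no.~3, Theorem 3]{Bou}). Thus $\Lambda$ is a reflexive $S$-order with $\Lambda_\pp=\Lambda(\pp)$ for all $\pp$.

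Since $S$ is regular local of dimension two, finitely generated reflexive $S$-modules are free, by the Auslander--Buchsbaum formula. Let $e_1,\dots,e_N$ be a basis of a component of $\Lambda$. Then $d(e_1,\dots,e_N)$ is a unit in every $S_\pp$, hence a unit in $S$. So $\Lambda$ is Azumaya.
\end{proof}

\section{Rational points over two dimensional local fields}\label{local-section}

Let a group $\Gamma$ act on a ring $S$, and compatibly on an $S$-scheme $\YY$. For every $S$-algebra $C$ with a compatible action, $\Gamma$ then acts on the set $\YY(C)$ of $S$-morphisms $\Spec C\to\YY$, functorially in $C$.

\begin{lemma}\label{hensel}
Let $S$ be a two dimensional complete regular local ring with maximal ideal $\mm$ and fraction field $L$. Let $\Gamma$ be a finite group of automorphisms of $S$ whose order is invertible in $S$. Let $\varpi\in\mm\setminus\mm^2$ generate a $\Gamma$-stable ideal, and let $L_\varpi$ be the completion of $L$ at $(\varpi)$. Let $\YY$ be a smooth proper $S$-scheme with a compatible action of $\Gamma$. If $\YY(L_\varpi)^\Gamma\ne\emptyset$, then $\YY(S)^\Gamma\ne\emptyset$.
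\end{lemma}

\begin{proof}
Let $\hat O$ be the valuation ring of $L_\varpi$. Its residue field $\kappa$ is the fraction field of the discrete valuation ring $S/\varpi S$. Two applications of the valuative criterion of properness give $\Gamma$-equivariant maps
\[
\YY(L_\varpi)=\YY(\hat O)\longrightarrow\YY(\kappa)=\YY(S/\varpi S)\longrightarrow\YY(S/\mm).
\]
So there is a point $y_1\in\YY(S/\mm)^\Gamma$.

Suppose we are given $y_j\in\YY(S/\mm^j)^\Gamma$. By smoothness, its lifts to $S/\mm^{j+1}$ form a nonempty affine space under the $S$-module $\Hom(y_j^*\Omega_{\YY/S},\mm^j/\mm^{j+1})$. The group $\Gamma$ acts compatibly on the affine space and on the module. For any lift $y$, the barycentre
\[
y_{j+1}=y+\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}(\gamma y-y)
\]
is a $\Gamma$-fixed lift. As $S$ is complete and local, the sequence $(y_j)$ defines a $\Gamma$-fixed point of $\YY(S)=\varprojlim\YY(S/\mm^j)$.
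\end{proof}

\begin{theorem}\label{local}
Let $R$, $E$ and $(B,\tau)$ be as in \textup{(\ref{setup})}, and let $E_\pi$ be the completion of $E$ at $(\pi)$. Let $X$ be a projective homogeneous variety under $G=G(B,\tau)$ over $E$. If $X(E_\pi)\ne\emptyset$, then $X(E)\ne\emptyset$.
\end{theorem}

\begin{proof}
Choose $n$ and a $\Delta_n$-stable Azumaya $S_n$-order $\Lambda$ as in (\ref{stable}), and write $S,L,\Gamma$ for $S_n,L_n,\Gamma_n$. Since $\tau(\Lambda)=\Lambda$, the pair $(\Lambda,\tau)$ is an Azumaya algebra with involution over $S$. (For the second kind its centre is $S\times S$, and $\tau$ exchanges the two factors.) So $\GG=G(\Lambda,\tau)$ is a reductive $S$-group scheme with generic fibre $G_L$. The group $\Gamma$ acts semilinearly on $(\Lambda,\tau)$, hence on $\GG$ and on $\Par(\GG)$. On the generic fibre $\Par(G)_L$ this is the natural Galois action.

The scheme $\Par(\GG)$ is smooth over the regular ring $S$. Its connected components are therefore irreducible and dominate $\Spec S$, so they are the closures of the connected components of the generic fibre. One of the latter is $X_L$. Its closure $\YY$ is thus a smooth projective $S$-scheme with generic fibre $X_L$, and $\YY$ is $\Gamma$-stable because $X_L$ is.

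The completion $L_{\pi_n}$ contains $E_\pi$, and $\Gamma$ fixes $E_\pi$ pointwise. So a point of $X(E_\pi)$ gives a point of $\YY(L_{\pi_n})^\Gamma$. Since $\Gamma$ is a $2$-group and $2\in S^*$, (\ref{hensel}) applies with $\varpi=\pi_n$. It gives a point of
\[
\YY(S)^\Gamma\subset X(L)^\Gamma=X(E).\qedhere
\]
\end{proof}

\section{Main theorem}\label{main-section}

We now prove the theorem of the introduction, in a form which involves only finitely many valuations.

\begin{theorem}\label{main}
Let $K$ be a complete discretely valued field of residue characteristic different from $2$, and let $F_0$ be a function field in one variable over $K$. Let $F/F_0$ be a field extension of degree at most $2$. Let $A$ be a central simple $F$-algebra whose period is a power of $2$, let $\sigma$ be an involution on $A$ with $F^\sigma=F_0$, and let $h$ be a nondegenerate hermitian form over $(A,\sigma)$. Put $G=SU(A,\sigma,h)$ if $F=F_0$ and $G=U(A,\sigma,h)$ otherwise.

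Then $F_0$ has a regular model $\XX$ with the following property. If $X$ is a projective homogeneous variety under $G$ and $X(F_{0\eta})\ne\emptyset$ for every generic point $\eta$ of $\XX_k$, then $X(F_0)\ne\emptyset$.
\end{theorem}

\begin{proof}
Write $G=G(B,\tau)$ as in \S\ref{prel}. Take a regular model of $F_0$ (\cite{Lip}). The pair $(B,\tau)$ extends to an Azumaya algebra with involution over some nonempty affine open subset $U$ of the generic fibre. By embedded resolution (\cite[Tag 0BIC]{Stacks}), after blowing up closed points we obtain a regular model $\XX$ in which $\XX\setminus U$ is a divisor with strict normal crossings. This divisor contains $\XX_k$.

Let $X$ be as in the statement, and let $P$ be a closed point of $\XX_k$. The local ring at $P$ has regular parameters $\pi,\delta$ such that $\pi=0$ defines a component of $\XX_k$, with generic point $\eta$ say, and $\XX\setminus U$ is contained near $P$ in the locus $\pi\delta=0$. Put $R=\hat\OO_P$ and $E=F_{0P}$. The morphism $\Spec R[1/\pi\delta]\to\XX$ factors through $U$. By pulling back our algebra from $U$, we are in the situation of (\ref{setup}), with $m$ the period of $A$.

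The $\pi$-adic valuation of $E$ extends the valuation of $F_0$ given by $\eta$. Hence $F_{0\eta}\subset E_\pi$, and $X(E_\pi)\ne\emptyset$. By (\ref{local}), $X(F_{0P})\ne\emptyset$.

Thus $X(F_{0x})\ne\emptyset$ for all $x\in\XX_k$. The group $G$ is connected and rational, and is transitive on the points of $X$ over every extension field. By (\ref{patching}), $X(F_0)\ne\emptyset$.
\end{proof}

In \cite{Gu} the curve is given with function field $F$ rather than $F_0$. We finish by deducing the statement in that form, without the hypotheses i) and ii).

\begin{cor}\label{guhan}
Let $K$ be a complete discretely valued field of residue characteristic different from $2$, and $F$ the function field of a smooth projective geometrically integral $K$-curve. Let $A$ be a central simple $F$-algebra of period at most $2$, with an involution $\sigma$ of either kind, and put $F_0=F^\sigma$. Let $h$ and $G$ be as in \textup{(\ref{main})}, and let $X$ be a projective homogeneous variety under $G$ over $F_0$. If $X(F_{0\nu})\ne\emptyset$ for the restriction $\nu$ to $F_0$ of every divisorial valuation of $F$, then $X(F_0)\ne\emptyset$.
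\end{cor}

\begin{proof}
We first check that $\sigma(T)=T$, in case $\sigma$ is not $K$-linear. Let $t$ be a parameter of $T$. The elements of $1+tT$ are $2^r$th powers for all $r$. An element of $F^*$ with this property has trivial divisor on the curve, so it lies in $K$, and then in $T^*$. Hence $\sigma(tT)\subset T$, and so $\sigma(K)\subset K$. For $x\in T$ we get $\sigma(t)\sigma(x)^r\in T$ for all $r\geq 1$, whence $\sigma(x)\in T$.

Thus $K^\sigma$ is a complete discretely valued field with the same residue characteristic as $K$, and $F_0$ is a function field in one variable over it. The normalization in $F$ of a model of $F_0$ is a model of $F$. So every divisorial valuation of $F_0$ is the restriction of a divisorial valuation of $F$, and (\ref{main}) applies.
\end{proof}

\end{document}
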